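\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[width=5.65in,height=8.3in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\cC{{\mathcal{C}}}
\def\cT{{\mathcal{T}}}
\def\oS{{\overline{S}}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\kk{{\mathbf k}}
\newcommand{\abs}[1]{\left|#1\right|}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
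\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Changing the multiplicity of a hyperplane]{Changing the multiplicity of a hyperplane in a free multiarrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Denham showed that lowering one multiplicity of a free multiarrangement in $\K^\ell$ by one leaves the module of logarithmic derivations free or plus-one generated, and that raising it by one does the same for logarithmic $1$-forms. We extend both statements to a change of any size $k$. The module has projective dimension at most one, and it has a free resolution with $\ell+k$ generators whose new degrees are read off from localizations of rank two. It follows that, in any multiarrangement, the values of a single multiplicity which make it free form an interval. We also find the optimal bound on the projective dimension when two multiplicities change. It is $2$ if one of them changes by one, and otherwise it is $\ell-2$, the largest value that reflexivity permits.
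\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$, and write $S=\K[x_1,\ldots,x_\ell]$ for the coordinate ring of $V=\K^\ell$. A \emph{multiarrangement} $(\A,m)$ consists of a finite set $\A$ of hyperplanes $H=\ker\alpha_H$ in $V$ and a function $m\colon\A\to\Z_{\geq0}$. We allow the multiplicity zero, so that adding or removing a hyperplane is a change of multiplicity. Put $Q(\A,m):=\prod_H\alpha_H^{m(H)}$ and $\abs m:=\sum_H m(H)$. The modules of \emph{logarithmic derivations} and \emph{logarithmic $1$-forms} are
\begin{align*}
D(\A,m)&:=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H^{m(H)}\text{ for all }H\in\A\},\\
\Omega^1(\A,m)&:=\{\omega\in Q(\A,m)^{-1}\Omega^1_V\mid \omega\wedge d\alpha_H\text{ is regular along $H$ for all }H\in\A\}.
\end{align*}
We grade them by $\deg\partial_{x_i}=\deg dx_i=0$. Each is the $S$-dual of the other \cite{Z}. When $D(\A,m)\cong\bigoplus_{i=1}^\ell S[-d_i]$, the multiarrangement is called \emph{free} with \emph{exponents} $(d_1,\ldots,d_\ell)$.

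The addition-deletion theorems of Terao \cite{T} and of Abe, Terao and Wakefield \cite{ATW} describe when a small change preserves freeness. Abe \cite{A1} found what happens when it does not: if a deletion of a free arrangement is not free, then its derivation module is \emph{strongly plus-one generated} (SPOG). This means that it has $\ell+1$ minimal generators and a single relation, in which some coefficient is a nonzero linear form. Abe and Denham extended this to multiarrangements and to forms. Let $\delta_H$ be the multiplicity equal to $1$ on $H$ and to $0$ elsewhere.

\begin{theorem}[{\cite[Thm.\ 3.9]{AD}}]\label{thm:AD}
If $(\A,m)$ is free, then each of the modules $D(\A,m-\delta_H)$, for $m(H)\geq1$, and $\Omega^1(\A,m+\delta_H)$ is free or SPOG.
\end{theorem}

This theorem cannot be iterated, since freeness may be lost at the first step. Several results go further for simple arrangements. Abe \cite{A2,A3} treated one deletion from a non-free arrangement under local hypotheses on the projective dimension. Chu \cite{Chu} studied the deletion of two hyperplanes from a free arrangement. Abe and Faenzi \cite[Thm.\ 2.18]{AF} gave a resolution of length one for the deletion of any number of hyperplanes from a free arrangement, provided that no third hyperplane contains the intersection of two of them. In each of these results, every multiplicity changes by at most one. Here we remove that restriction.

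\subsection*{One hyperplane}
Fix $(\A,m)$ and $H\in\A$. For $j\geq0$, let $m_j$ be the multiplicity which equals $j$ on $H$ and agrees with $m$ elsewhere. For $j\geq1$, let $m_j^*$ be its Euler multiplicity on the restriction $\A^H$ (Definition~\ref{def:euler}), and set
\[
e_j:=\abs{m_j}-\abs{m_j^*}.
\]
The numbers $e_j$ depend only on the localizations of rank two along $H$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $(\A,m_n)$ is free with exponents $(d_1,\ldots,d_\ell)$.
\begin{itemize}
\item[(1)] For every $a$ with $0\leq a\leq n$, there is a free resolution
\[
0\to\bigoplus_{j=a+1}^n S[-e_j]\to\bigoplus_{i=1}^\ell S[-d_i]\oplus\bigoplus_{j=a+1}^n S[1-e_j]\to D(\A,m_a)\to0.
\]
\item[(2)] For every $b\geq n$, there is a free resolution
\[
0\to\bigoplus_{j=n+1}^b S[e_j-1]\to\bigoplus_{i=1}^\ell S[d_i]\oplus\bigoplus_{j=n+1}^b S[e_j]\to\Omega^1(\A,m_b)\to0.
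\]
\end{itemize}
\end{theorem}

Thus a change of size $k$ gives projective dimension at most one and at most $\ell+k$ generators. Theorem~\ref{thm:AD} is the case $k=1$, while $a=0$ removes $H$ altogether, whatever its multiplicity. Over an infinite field, the bound $\ell+k$ is attained for all $\ell\geq3$ and all $k$ (Corollary~\ref{cor:sharp}).

The proof rests on a surjectivity theorem in \S\ref{sec:surj}, which also identifies the exact hypothesis that can replace freeness. As in \cite{A2,AD}, a depth argument reduces the problem to flats of rank two. The new point is to apply this argument once, modulo $\alpha_H^k$, and then to multiply the local solutions together. In \S\ref{sec:res} we deduce Theorem~\ref{thm:main} and the following consequence.

\begin{theorem}[Interval theorem]\label{thm:interval}
If $(\A,m_a)$ and $(\A,m_b)$ are free, then $(\A,m_j)$ is free for all $a\leq j\leq b$.
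\end{theorem}

This is a counterpart, for a single hyperplane and any distance, of the free path theorem of Abe and Yamaguchi \cite{AY} for simple arrangements at distance two.

\subsection*{Two hyperplanes}
Theorem~\ref{thm:main} suggests that the projective dimension might always be bounded by the number of hyperplanes whose multiplicities change. In \S\ref{sec:two} we determine exactly when this is true for two hyperplanes. When it fails, nothing better than the bound $\ell-2$ for reflexive modules holds.

\begin{theorem}\label{thm:two}
Let $\K$ be infinite, $\ell\geq4$, and $a\geq b\geq1$. Let $(\A,m)$ range over the free multiarrangements in $\K^\ell$, and let $H\neq L$ range over their hyperplanes. Then
\[
\max\,\pd_S\Omega^1(\A,m+a\delta_H+b\delta_L)=
\begin{cases}2&\text{if }b=1,\\ \ell-2&\text{if }b\geq2.\end{cases}
\]
The same holds for $D(\A,m-a\delta_H-b\delta_L)$, where $m(H)\geq a$ and $m(L)\geq b$.
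\end{theorem}

\section{Binary ideals and surjectivity}\label{sec:surj}

We begin with some standard facts; see \cite{OT,Z}. For a flat $X$ of $\A$, let $\pp_X\subset S$ be its ideal and $S^X\subseteq S$ the coordinate ring of $V/X$. Let $\A_X$ be the set of hyperplanes containing $X$, and $\A_X^e$ the induced arrangement in $V/X$. We keep the letter $m$ for restrictions of $m$, and write $\abs m_X:=\sum_{L\in\A_X}m(L)$.

Let $M$ stand for $D$ or $\Omega^1$. If $\pp$ is a prime ideal and $X$ is the intersection of the hyperplanes $L\in\A$ with $\alpha_L\in\pp$, then
\begin{equation}\label{eq:local}
M(\A,m)_\pp=M(\A_X,m)_\pp.
\end{equation}
Moreover, for a free module $F_X$ which does not depend on $m$,
\begin{equation}\label{eq:ess}
M(\A_X,m)=\bigl(S\otimes_{S^X}M(\A_X^e,m)\bigr)\oplus F_X.
\end{equation}
Since $M(\A,m)$ is reflexive, it is free at primes of height at most two, and it has depth at least two at all other primes. If an ideal $J$ is generated by homogeneous elements of $S^X$, then its associated primes lie in $\pp_X$, so that
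\begin{equation}\label{eq:contract}
J=J_{\pp_X}\cap S.
\end{equation}
Finally, for an exact sequence $0\to N'\to N\to N''\to0$ we have
\begin{equation}\label{eq:depth}
\depth N''_\pp\geq\min(\depth N'_\pp-1,\ \depth N_\pp),
\end{equation}
where the zero module has infinite depth.

Let $\alpha$ be a nonzero linear form. A bar denotes the image in $\oS:=S/(\alpha)$.

\begin{define}
An ideal is \emph{$\alpha$-binary} if it is generated by homogeneous elements of $\K[\alpha,y]$ for some linear form $y$ with $\overline y\neq0$.
\end{define}

Reduction modulo $\alpha$ does not usually commute with intersections of ideals. For binary ideals it does.

\begin{lemma}\label{lem:binary}
Let $K=K_1\cap\cdots\cap K_r$, where $K_t$ is $\alpha$-binary with linear form $y_t$.
\begin{itemize}
\item[(1)] If $\overline y_1,\ldots,\overline y_r$ are pairwise non-proportional, then for all $j\geq0$,
\[
\overline{(K:\alpha^j)}=\prod_{t=1}^r\overline{(K_t:\alpha^j)},
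\]
and this ideal is principal.
\item[(2)] If $K$ contains a power of $\alpha$, then $\pd_SK\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $(K:\alpha^j)=\bigcap_t(K_t:\alpha^j)$. Since $S$ is flat over $\K[\alpha,y_t]$, the ideal $(K_t:\alpha^j)$ is again $\alpha$-binary with linear form $y_t$. So we may take $j=0$. Each $\overline{K_t}$ is zero or is generated by a power of $\overline y_t$. Hence the two ends of the chain
\[
\prod_t\overline{K_t}=\overline{K_1\cdots K_r}\subseteq\overline K\subseteq\bigcap_t\overline{K_t}
\]
are the same principal ideal.

(2) If $\overline y_s$ and $\overline y_t$ are proportional, then $\K[\alpha,y_s]=\K[\alpha,y_t]$, and $K_s\cap K_t$ is $\alpha$-binary by flatness. Thus we may assume that (1) applies. If $\alpha^k\in K$, filter $K$ by the ideals $K\cap(\alpha^j)$ for $0\leq j\leq k$. The last one is free. The successive quotients are the modules $\overline{(K:\alpha^j)}$, each of which is zero or isomorphic to $\oS$.
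\end{proof}

From now on $\alpha:=\alpha_H$, and $m_j$ is as in the introduction. For each $X$ in $\A^H:=\{H\cap L\mid L\in\A,\ L\neq H\}$, write $S^X=\K[\alpha,y_X]$. For $j\geq1$, the modules $D(\A_X^e,m_j)\subset D(\A_X^e,m_{j-1})$ are free of rank two. The map $\theta\mapsto\overline{\theta(\alpha)/\alpha^{j-1}}$ identifies their quotient with a nonzero homogeneous ideal of $\K[\overline y_X]$, which is principal. Therefore $D(\A_X^e,m_{j-1})$ has a homogeneous basis $\theta,\varphi$ such that $\theta,\alpha\varphi$ is a basis of $D(\A_X^e,m_j)$.

\begin{define}[\cite{ATW}]\label{def:euler}
The \emph{Euler multiplicity} is given by $m_j^*(X):=\deg\theta$.
\end{define}

By Saito's criterion,
\begin{equation}\label{eq:degphi}
\deg\varphi=\abs{m_j}_X-m_j^*(X)-1.
\end{equation}

We shall handle derivations and forms at the same time. Fix $n\geq0$, $k\geq1$, and a constant derivation $\partial$ with $\partial(\alpha)=1$. Define modules $M_0\subset M_1\subset\cdots\subset M_k$, $S$-linear maps $\sigma_i\colon M_i\to S$, and integers $\lambda_1,\ldots,\lambda_k$ in one of the following two ways, assuming $k\leq n$ in the first:
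\[
\begin{array}{llll}
(D)& M_i=D(\A,m_{n-i}),&\sigma_i(\theta)=\theta(\alpha)/\alpha^{n-i},&\lambda_i=e_{n-i+1}-1;\\[3pt]
(\Omega)& M_i=\Omega^1(\A,m_{n+i}),&\sigma_i(\omega)=Q(\A,m_{n+i})\,\omega(\partial),&\lambda_i=-e_{n+i}.
\end{array}
\]
In both cases, for $0\leq h\leq i\leq k$,
\begin{equation}\label{eq:sigma}
\sigma_i|_{M_h}=\alpha^{i-h}\sigma_h\qquad\text{and}\qquad M_h=\sigma_i^{-1}(S\alpha^{i-h}).
\end{equation}
For derivations this is the definition. For forms, choose coordinates with $x_1=\alpha$ and $\partial=\partial_{x_1}$. In a logarithmic form, the coefficients of $dx_2,\ldots,dx_\ell$ are regular along $H$. So the pole order of $\omega$ along $H$ is that of $\omega(\partial)$, which gives \eqref{eq:sigma}. In particular,
\begin{equation}\label{eq:step}
M_i/M_{i-1}\cong\overline{\sigma_i(M_i)}\subseteq\oS.
\end{equation}
We write $M_i^X$ and $\sigma_i^X$ for the same objects formed with $\A_X$ in place of $\A$.

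\begin{lemma}\label{lem:ranktwo}
For $1\leq i\leq k$, the ideal $\prod_{X\in\A^H}\overline{\sigma_i^X(M_i^X)}$ is generated by a nonzero homogeneous polynomial $B_i$. A homogeneous element $u\in M_i$ with $\overline{\sigma_i(u)}=B_i$ has degree $\lambda_i$.
\end{lemma}

\begin{proof}
In case $(D)$, put $j=n-i+1$. By \eqref{eq:ess}, the quotient $M_i^X/M_{i-1}^X$ is generated by $\varphi$. By \eqref{eq:degphi}, its image in $\oS$ has degree $\abs{m_j}_X-j-m_j^*(X)$. Every hyperplane other than $H$ contains exactly one $X\in\A^H$, so summing over $X$ gives $\deg B_i=e_j-j$. Since $\sigma_i$ lowers degrees by $j-1$, we get $\deg u=e_j-1$.

In case $(\Omega)$, put $j=n+i$, and let $\theta^*,\varphi^*$ be the basis dual to $\theta,\varphi$. Then $M_i^X/M_{i-1}^X$ is generated by $\varphi^*/\alpha$, whose image in $\oS$ has degree $\abs{m_j}_X-\deg\varphi-1=m_j^*(X)$. So $\deg B_i=\abs{m_j^*}$. Since $\sigma_i$ raises degrees by $\abs{m_j}$, we get $\deg u=-e_j$.
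\end{proof}

In case $(D)$, the polynomial $B_i$ is Terao's polynomial $B$, in the version of \cite[Lemma 3.4]{ATW}. In case $(\Omega)$, it is the dual polynomial of \cite{AD}. The next theorem shows that freeness of $M_0$ forces $B_i$ to be attained at \emph{every} step, although $M_{i-1}$ need not be free. We write $N^*:=\Hom_S(N,S)$.

\begin{theorem}[Surjection theorem]\label{thm:surj}
For any multiarrangement, in either case $(D)$ or $(\Omega)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\depth(M_k/M_0)_\pp\geq2$ for all primes $\pp\ni\alpha$ of height at least three.
\item[(b)] For all $1\leq i\leq k$ we have $\overline{\sigma_i(M_i)}=B_i\oS$, and hence an exact sequence
\begin{equation}\label{eq:ses}
0\to M_{i-1}\to M_i\to\oS[-\lambda_i]\to0.
\end{equation}
\item[(c)] The natural map $\Ext^1_S(M_0^*,S)\to\Ext^1_S(M_k^*,S)$ is injective.
\end{itemize}
In particular, all three hold if $M_0$ is free.
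\end{theorem}

\begin{proof}
Assume (a), and consider the ideals
\[
K:=\sigma_k(M_k)+(\alpha^k),\qquad K_X:=\sigma_k^X(M_k^X)+(\alpha^k)\quad(X\in\A^H).
\]
By \eqref{eq:sigma}, we have $M_k/M_0\cong K/(\alpha^k)$ and
\begin{equation}\label{eq:colon}
(K:\alpha^{k-i})=\sigma_i(M_i)+(\alpha^i).
\end{equation}
Indeed, if $\alpha^{k-i}f=\sigma_k(u)+\alpha^kg$, then $u\in M_i$ and $f=\sigma_i(u)+\alpha^ig$; the other inclusion is clear. The same formula holds for $K_X$. The summand $F_X$ of \eqref{eq:ess} lies in $M_0^X$, so $\sigma_k^X$ maps it into $(\alpha^k)$. Hence $K_X$ is generated by homogeneous elements of $\K[\alpha,y_X]$; that is, it is $\alpha$-binary.

We claim that
\begin{equation}\label{eq:K}
K=\bigcap_{X\in\A^H}K_X.
\end{equation}
Apply \eqref{eq:depth} to the sequence $0\to K/(\alpha^k)\to S/(\alpha^k)\to S/K\to0$. By (a), every associated prime $\pp$ of $S/K$ has height at most two, and it contains $\alpha$. Suppose that $\pp$ contains no $\alpha_L$ with $L\neq H$. By \eqref{eq:local}, the module $(M_k)_\pp$ then contains $\alpha^{n-k}\partial$ in case $(D)$ and $d\alpha/\alpha^{n+k}$ in case $(\Omega)$. This gives $K_\pp=S_\pp$, a contradiction. So $\pp=\pp_X$ for some $X\in\A^H$, and therefore $K=\bigcap_X(K_{\pp_X}\cap S)$. At $\pp_X$, the modules $M_k$ and $M_k^X$ agree, and the maps $\sigma_k$ and $\sigma_k^X$ differ by a unit. Thus $K_{\pp_X}=(K_X)_{\pp_X}$, and \eqref{eq:K} follows from \eqref{eq:contract}.

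The forms $\overline y_X$ are pairwise non-proportional. So \eqref{eq:colon}, \eqref{eq:K} and Lemma~\ref{lem:binary} give, for $1\leq i\leq k$,
\[
\overline{\sigma_i(M_i)}=\overline{(K:\alpha^{k-i})}=\prod_X\overline{(K_X:\alpha^{k-i})}=\prod_X\overline{\sigma_i^X(M_i^X)}=B_i\oS.
\]
Together with \eqref{eq:step} and Lemma~\ref{lem:ranktwo}, this proves (b). Conversely, (b) gives $\pd_S(M_k/M_0)\leq1$, which implies (a).

To compare (a) with (c), let $C:=M_0^*/M_k^*$ and $E:=\Ext^1_S(C,S)$. By reflexivity, there is an exact sequence
\[
0\to M_k/M_0\to E\to\Ext^1_S(M_0^*,S)\to\Ext^1_S(M_k^*,S).
\]
As $\alpha^k$ kills $C$, we have $E\cong\Hom_S(C,S/(\alpha^k))$. So $E$ has depth at least two at every prime of height at least three, and (c) implies (a). Now assume (a). By \eqref{eq:depth}, the cokernel of $M_k/M_0\to E$ has no associated prime of height at least three. It vanishes at the remaining primes, because $M_0^*$ is free there. Hence it is zero, which is (c).
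\end{proof}

\section{Resolutions and free intervals}\label{sec:res}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use case $(D)$ with $k=n-a$ for (1), and case $(\Omega)$ with $k=b-n$ for (2). There is nothing to prove if $k=0$. Since $M_0$ is free, Theorem~\ref{thm:surj} provides the sequences \eqref{eq:ses}. The module $\oS[-\lambda_i]$ is resolved by $0\to S[-\lambda_i-1]\to S[-\lambda_i]$. Applying the horseshoe lemma $k$ times, we obtain
\[
0\to\bigoplus_{i=1}^kS[-\lambda_i-1]\to M_0\oplus\bigoplus_{i=1}^kS[-\lambda_i]\to M_k\to0.
\]
Substituting the values of $\lambda_i$ gives the two resolutions.
\end{proof}

Concretely, $M_k$ is generated by a basis of $M_0$ and elements $u_i\in M_i$ with $\overline{\sigma_i(u_i)}=B_i$. The $i$th relation expresses $\alpha u_i$ in terms of the basis and $u_1,\ldots,u_{i-1}$. This resolution need not be minimal, even for $k=1$. The alternative ``SPOG or free'' of Theorem~\ref{thm:AD} recurs at every step, as follows.

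\begin{prop}\label{prop:minimal}
Suppose that $M_0$ is free. For each $1\leq i\leq k$, the graded Betti numbers of $M_i$ arise from those of $M_{i-1}$ in exactly one of two ways:
\begin{itemize}
\item[(i)] a generator of degree $\lambda_i$ and a relation of degree $\lambda_i+1$ are added;
\item[(ii)] a generator of degree $\lambda_i+1$ is replaced by one of degree $\lambda_i$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\Tor_2^S(\oS,\K)=0$, the sequence \eqref{eq:ses} gives an exact sequence
\begin{multline*}
0\to\Tor_1^S(M_{i-1},\K)\to\Tor_1^S(M_i,\K)\to\K[-\lambda_i-1]\\
\to M_{i-1}\otimes\K\to M_i\otimes\K\to\K[-\lambda_i]\to0.
\end{multline*}
We get (i) if the connecting map is zero, and (ii) if it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Use case $(D)$ with $n=b$ and $k=b-a$. By Proposition~\ref{prop:minimal}, the number of minimal relations of $M_i$ is a nondecreasing function of $i$. It is zero for $i=k$, so every $M_i$ is free.
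\end{proof}

\begin{rem}
In Theorem~\ref{thm:interval}, the Euler restrictions $(\A^H,m_j^*)$ are also free for $a<j\leq b$, by the restriction theorem of \cite{ATW}. Applying Theorem~\ref{thm:interval} to each localization gives a statement with no freeness hypothesis: for $a\leq j\leq b$, the non-free locus of $(\A,m_j)$ lies in the union of the non-free loci of $(\A,m_a)$ and $(\A,m_b)$.
\end{rem}

For a function $\kk\colon\A\to\Z_{\geq0}$, we put
\[
M(\kk):=\begin{cases}D(\A,m-\kk)&\text{in case $(D)$, where $\kk\leq m$,}\\ \Omega^1(\A,m+\kk)&\text{in case $(\Omega)$.}\end{cases}
\]
The resolution of Abe and Faenzi \cite[Thm.\ 2.18]{AF} now extends to forms and to changes of any size.

\begin{cor}\label{cor:normal}
Let $(\A,m)$ be free, and let $\kk=\sum_{s=1}^pk_s\delta_{H_s}$, where $\abs{\A_{H_s\cap H_t}}=2$ for $s\neq t$. Then
\[
M(\kk)/M(0)\cong\bigoplus_{s=1}^pM(k_s\delta_{H_s})/M(0).
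\]
In particular, $\pd_SM(\kk)\leq1$, and $M(\kk)$ is generated by $\ell+\abs\kk$ elements.
\end{cor}

\begin{proof}
Consider the natural map from the direct sum to $M(\kk)/M(0)$. It is an isomorphism at each prime of height at most two, by \eqref{eq:local}: either the prime contains at most one $\alpha_{H_s}$, or the localized arrangement consists of two coordinate hyperplanes. The source has projective dimension at most one by Theorem~\ref{thm:surj}. Its associated primes thus have height at most one, so the map is injective. At primes of height at least three, the source and the target have depth at least two. By \eqref{eq:depth}, the cokernel has no associated primes, and so it is zero.
\end{proof}

\begin{example}
Let $\K$ have characteristic zero, $d\geq1$, $H=\ker x$, and
\[
Q(\A,m_j)=x^j\,y^d(y+x)^d\,z^d(z+x)^{d+1}.
\]
We use Wakamiko's result \cite{W}: three lines in $\K^2$ with total multiplicity $s$ have exponents $(\lfloor s/2\rfloor,\lceil s/2\rceil)$ if no multiplicity exceeds $\lceil s/2\rceil$. In particular, $x^{2d-1}z^d(z+x)^{d+1}$ has a basis in degrees $(2d,2d)$. Since $x^{2d-1}\in(y^d,(y+x)^d)$, adding suitable multiples of $\partial_y$ to these two derivations gives elements of $D(\A,m_{2d-1})$. With $y^d(y+x)^d\partial_y$ they satisfy Saito's criterion, so $(\A,m_{2d-1})$ is free with exponents $(2d,2d,2d)$.

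For $1\leq j\leq2d-1$ we have $\abs{m_j^*}=\lfloor(2d+j)/2\rfloor+\lfloor(2d+j+1)/2\rfloor=2d+j$, and so $e_j=2d+1$. For $0\leq k\leq2d-1$, Theorem~\ref{thm:main} gives the resolution
\[
0\to S[-2d-1]^k\to S[-2d]^{k+3}\to D(\A,m_{2d-1-k})\to0,
\]
which is minimal because it is linear.
\end{example}

\section{Two hyperplanes}\label{sec:two}

We first prove the upper bound in Theorem~\ref{thm:two}, which holds over any field. It uses Lemma~\ref{lem:binary} a second time, now for flats of rank three. The decomposition of the ideal $\fa$ below is similar to that of the residue ideals of Abe and Murai \cite{AM}.

\begin{prop}\label{prop:upper}
If $(\A,m)$ is free and $H\neq L$, then $\pd_SM(a\delta_H+\delta_L)\leq2$.
\end{prop}

\begin{proof}
We may assume that $\ell\geq3$. Put $\alpha=\alpha_H$, $R=S/(\alpha_L)$, and
\[
I_0:=M(\delta_L)/M(0),\qquad I:=M(a\delta_H+\delta_L)/M(a\delta_H).
\]
Ignoring degree shifts, $I_0\cong R$ by Theorem~\ref{thm:surj}, and $I$ is isomorphic to an ideal of $R$ by \eqref{eq:step}. Theorem~\ref{thm:main} gives $\pd_SM(a\delta_H)\leq1$, so it suffices to prove that $\pd_RI\leq1$.

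Multiplication by $\alpha^a$ induces a map $\mu\colon I\to I_0$. Its composites with the natural map $I_0\to I$, in either order, are multiplication by $\alpha^a$. Hence $\mu$ is injective, and the annihilator $\fa\subseteq R$ of its cokernel satisfies $\alpha^a\in\fa$ and $\fa\cong I$. For a flat $Z\subseteq H\cap L$, let $\fa^Z$ be the ideal obtained in the same way from $\A_Z$. By \eqref{eq:ess}, it is generated by homogeneous elements of $S^Z/(\alpha_L)$. In particular, it is an $\alpha$-binary ideal of $R$ when $\codim Z\leq3$. The ideals $\fa$ and $\fa^Z$ agree at $\pp_Z$, so $\fa\subseteq\fa^Z$ by \eqref{eq:contract}.

Let $\pp\subset S$ be an associated prime of $R/\fa$. It contains $\alpha$ and $\alpha_L$. If its height were at least four, then $M(a\delta_H)$ would have depth at least three at $\pp$. Applying \eqref{eq:depth} twice would give $\depth I_\pp\geq2$ and $\depth(R/\fa)_\pp\geq1$, which is impossible. So $\pp$ has height at most three. By \eqref{eq:local}, we have $\fa_\pp=(\fa^Z)_\pp$ for some flat $Z\subseteq H\cap L$ of codimension at most three. It follows that $\fa$ is the intersection of the ideals $\fa^Z$ over all such flats. Lemma~\ref{lem:binary}(2), applied in $R$, gives $\pd_R\fa\leq1$.
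\end{proof}

For the lower bounds, we construct free multiarrangements for which $M(\kk)$ has the syzygies of a prescribed ideal. The next two lemmas adapt the construction of free supersolvable multiarrangements in \cite[\S5]{ATW}.

Let $0\neq v\in V$, and let $\partial_v$ be the corresponding constant derivation. Write $\A=\cT\sqcup\cC$, where $\cC$ consists of the hyperplanes containing $v$. We also regard $\cC$ as an arrangement in $V/\K v$. Its derivation module there, extended to $S$, is
\[
D_v(\cC,m):=D(\cC,m)/S\partial_v.
\]
Put $\kappa:=Q(\cT,m)\partial_v$. For each flat $Y$ of $\cT$ of rank two, let $\beta_Y$ be a linear form with kernel $Y+\K v$.

\begin{lemma}\label{lem:lift}
There are ideals $\qq_Y$, which depend only on $v$ and $(\cT_Y,m)$ and contain a power of $\beta_Y$, and an exact sequence
\begin{equation}\label{eq:lift}
0\to S\kappa\to D(\A,m)\to E\to0,
\end{equation}
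where $E=\{\theta\in D_v(\cC,m)\mid\theta(\beta_Y)\in\qq_Y\text{ for all }Y\}$. If $\cT_Y=\{L,L'\}$, then $\qq_Y=(\alpha_L^{m(L)},\alpha_{L'}^{m(L')})$.
\end{lemma}

\begin{proof}
The kernel of $D(\A,m)\to D_v(\cC,m)$ is $S\kappa$. To find the image, normalize $\alpha_L(v)=1$ for $L\in\cT$, and let $W$ be the cokernel of the diagonal injection
\[
S/(Q(\cT,m))\to\bigoplus_{L\in\cT}S/(\alpha_L^{m(L)}).
\]
For $\theta\in D(\cC,m)$, some $\theta-f\partial_v$ lies in $D(\A,m)$ if and only if the class of $(\theta(\alpha_L))_L$ in $W$ is zero. Now $\pd_SW\leq2$, and $W$ vanishes at primes containing at most one $\alpha_L$. So its associated primes are among the $\pp_Y$, each $W_{\pp_Y}$ has finite length, and $W$ embeds in $\bigoplus_YW_{\pp_Y}$.

Fix $L_0\in\cT_Y$, and write $\alpha_L=\alpha_{L_0}+c_L\beta_Y$ for $L\in\cT_Y$. The image of $(\theta(\alpha_L))_L$ in $W_{\pp_Y}$ is $\theta(\beta_Y)$ times the class of $(c_L)_L$. We take $\qq_Y$ to be the annihilator in $S$ of the latter class. If $\cT_Y=\{L,L'\}$, this class generates $W_{\pp_Y}\cong(S/(\alpha_L^{m(L)},\alpha_{L'}^{m(L')}))_{\pp_Y}$, which gives the last assertion.
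\end{proof}

\begin{lemma}\label{lem:complete}
Let $\K$ be infinite, let $(\cT,m)$ be a multiarrangement, and let $v\neq0$ lie on none of its hyperplanes. Then there are a set $\cC$ of hyperplanes containing $v$, an extension of $m$ to $\cC$, and a graded free module $F$ such that
\[
D(\cT\cup\cC,m')=S\,Q(\cT,m')\partial_v\oplus F
\]
for all $m'\leq m$ which agree with $m$ on $\cC$. In particular, $(\cT\cup\cC,m)$ is free.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, the case of dimension one being clear. Choose $N$ with $\beta_Y^N\in\qq_Y$ for all $Y$, and give each $\ker\beta_Y$ the multiplicity $N$. By induction, these hyperplanes extend to a free multiarrangement $(\cC,m)$ in $V/\K v$. Then $E=D_v(\cC,m)$ is free, so \eqref{eq:lift} splits. Let $F$ be the image of a graded splitting. For $m'$ as in the statement, $F$ lies in $D(\cT\cup\cC,m')$ and still maps isomorphically onto $D_v(\cC,m)$. The kernel of this map on $D(\cT\cup\cC,m')$ is $S\,Q(\cT,m')\partial_v$.
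\end{proof}

\begin{prop}\label{prop:realize}
Let $\K$ be infinite and $\ell\geq3$. Let $\B$ be an arrangement in $V$, and let $\kk\colon\B\to\Z_{>0}$, extended by zero to other hyperplanes. For $1\leq t\leq r$, choose $H_t\in\B$, an integer $1\leq c_t\leq\kk(H_t)$, and a linear form $z_t$ outside the span of $\{\alpha_H\mid H\in\B\}$. Assume that, for each $H\in\B$, the forms $z_1,\ldots,z_r$ are pairwise non-proportional modulo $\alpha_H$. Put $\alpha_t:=\alpha_{H_t}$ and
\[
J:=\bigcap_{t=1}^r(z_t,\alpha_t^{c_t}).
\]
Then, in each of the cases $(D)$ and $(\Omega)$, there is a free multiarrangement $(\A,m)$ in $V$ with $\B\subseteq\A$ such that
\[
\dim\Tor_i^S(M(\kk),\K)=\dim\Tor_i^S(J,\K)\quad\text{for all }i\geq1.
\]
\end{prop}

\begin{proof}[Proof in case $(D)$]
Choose $v\in\bigcap_{H\in\B}H$ with $z_t(v)\neq0$ for all $t$. Put $z'_t:=z_t+\epsilon_t\alpha_t$ for general scalars $\epsilon_t$, and define $(\cT,m)$ by $Q(\cT,m)=\prod_tz_t(z_t')^{c_t}$. For $H\in\B$, the only pairs among these $2r$ forms which are proportional modulo $\alpha_H$ are the pairs $\{z_t,z_t'\}$ with $H_t=H$. So the flats $Y$ with $\ker\beta_Y\in\B$ are exactly the flats $Y_t:=H_t\cap\ker z_t$. For these we may take $\beta_{Y_t}=\alpha_t$, and Lemma~\ref{lem:lift} gives $\qq_{Y_t}=(z_t,\alpha_t^{c_t})$.

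Choose $N>\deg\kappa$ with $\beta_Y^N\in\qq_Y$ for all $Y$. In $V/\K v$, form a multiarrangement $(\cT',m)$ from
\begin{itemize}
\item the hyperplanes of $\B$, with multiplicities $\kk$;
\item the hyperplanes $\ker\beta_Y\notin\B$, with multiplicity $N$;
\item $\ell-1$ further, linearly independent hyperplanes, with multiplicity $N$.
\end{itemize}
Extend it to $(\cC,m)$ by Lemma~\ref{lem:complete}, using a general vector $v'\in V/\K v$, and put $\A:=\cT\cup\cC$. With $P:=Q(\cT'\setminus\B,m)$ and $\psi:=P\partial_{v'}$, there is a free module $F$ such that
\[
D_v(\cC,m)=S\,Q(\B,\kk)\psi\oplus F,\qquad D_v(\cC,m-\kk)=S\psi\oplus F.
\]
Every element of $D_v(\cC,m)$ satisfies the conditions of Lemma~\ref{lem:lift}, because $c_t\leq\kk(H_t)$. So $(\A,m)$ is free.

For $m-\kk$, only the conditions at the flats $Y_t$ are not automatic. The linear forms in $\pp_{Y_t}$ which vanish at $v$ are the multiples of $\alpha_t$, so $P\notin\pp_{Y_t}$. Also $\alpha_t(v')\neq0$, and $\qq_{Y_t}$ is primary. Hence $f\psi(\alpha_t)\in\qq_{Y_t}$ if and only if $f\in\qq_{Y_t}$, and \eqref{eq:lift} becomes
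\[
0\to S\kappa\to D(\A,m-\kk)\to J\psi\oplus F\to0.
\]
Since $\deg\psi\geq N>\deg\kappa$, the connecting map $\Tor_1^S(J\psi,\K)\to S\kappa\otimes\K$ is zero. The long exact sequence of $\Tor$ gives the claim.
\end{proof}

\begin{proof}[Proof in case $(\Omega)$]
This time let $\cT:=\B\cup\{\ker z_1,\ldots,\ker z_r\}$, with $m=0$ on $\B$ and $m=1$ on the other hyperplanes. Each $Y_t:=H_t\cap\ker z_t$ lies on exactly two members of $\cT$. Choose $v$ outside the hyperplanes of $\cT$ and outside every proper subspace $Y+Y'$, where $Y,Y'$ are flats of $\cT$ of rank two. Then the hyperplanes $\ker\beta_Y$ are pairwise distinct.

Let $\kappa:=Q(\cT,m+\kk)\partial_v$. Choose $N>\deg\kappa$ so that $\beta_Y^N\in\qq_Y$ for all $Y$, for both multiplicities $m$ and $m+\kk$. In $V/\K v$, give $\ker\beta_{Y_t}$ the multiplicity $\kk(H_t)-c_t$. Give the multiplicity $N$ to every other $\ker\beta_Y$ and to $\ell-1$ further, linearly independent hyperplanes. Extend this to a free multiarrangement $(\cC,m)$ by Lemma~\ref{lem:complete}, and put $\A:=\cT\cup\cC$. The free module $G:=D_v(\cC,m)$ is generated in degrees at least $N$, because of the independent hyperplanes. For the multiplicity $m$ we have $\qq_{Y_t}=S$, so $(\A,m)$ is free by Lemma~\ref{lem:lift}.

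Now consider \eqref{eq:lift} for $m+\kk$. Here $\qq_{Y_t}=(z_t,\alpha_t^{\kk(H_t)})$, and $G/E$ is supported on $\bigcup_tY_t$. Let $\pp=\pp_{Y_t}$ and $\beta=\beta_{Y_t}$. The only hyperplane of $\cC$ containing $Y_t$ is $\ker\beta$, so $\theta\mapsto\theta(\beta)$ maps $G_\pp$ onto $\beta^{\kk(H_t)-c_t}S_\pp$. Modulo $z_t$, the form $\beta$ is a nonzero multiple of $\alpha_t$. Therefore
\begin{equation}\label{eq:GE}
(G/E)_\pp\cong\bigl(S/(z_t,\alpha_t^{c_t})\bigr)_\pp.
\end{equation}
We have $E^*=G^*$ and $\Ext^1_S(E,S)\cong\Ext_S^2(G/E,S)$. So dualizing \eqref{eq:lift} gives an exact sequence
\[
0\to G^*\to\Omega^1(\A,m+\kk)\to S[\deg\kappa]\to\Ext^2_S(G/E,S).
\]
The last map is surjective at primes of height at most two, since $D(\A,m+\kk)$ is free there. Let $J'\subseteq S$ be the image of $\Omega^1(\A,m+\kk)$. By \eqref{eq:GE} and the self-duality of the Koszul complex, $J'$ and $J$ agree at all primes of height at most two. Since $G^*$ is free, two applications of \eqref{eq:depth} show that $S/J'$ has no associated prime of greater height. The same is true of $S/J$, so $J'=J$. We obtain
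\[
0\to G^*\to\Omega^1(\A,m+\kk)\to J[\deg\kappa]\to0.
\]
The generators of $G^*$ have degree at most $-N<-\deg\kappa$. So the connecting map on $\Tor_1$ is again zero, and the claim follows.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $\K$ be infinite, $\ell\geq3$ and $k\geq1$. In each of the cases $(D)$ and $(\Omega)$, there is a free multiarrangement in $\K^\ell$ for which $M(k\delta_H)$ needs $\ell+k$ generators.
\end{cor}

\begin{proof}
Take $\B=\{H\}$, $\alpha=\alpha_H$, and $J=\bigcap_{t=1}^k(z_t,\alpha^t)$ for general linear forms $z_t$. By Lemma~\ref{lem:binary}, we have $\overline{(J:\alpha^j)}=(\overline z_{j+1}\cdots\overline z_k)$. Hence $J$ is generated by the $k+1$ forms $\alpha^jz_{j+1}\cdots z_k$ for $0\leq j\leq k$. They are linearly independent and have the same degree, so they generate minimally. As $\pd_SJ\leq1$, there are $k$ minimal relations. Now apply Proposition~\ref{prop:realize}.
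\end{proof}

It remains to find ideals $J$ of large projective dimension. The first step below is a variant, with products of linear forms, of Burch's three-generated ideals \cite{Bu}.

\begin{lemma}\label{lem:three}
Let $\K$ be infinite, $r\geq3$, and $A=\K[u_1,\ldots,u_r]$. There are $P_1,P_2,P_3\in A$ such that $P_1P_2P_3$ is a product of pairwise non-proportional linear forms and $\pd_AA/(P_1,P_2,P_3)=r$.
\end{lemma}

\begin{proof}
For $r=3$, take $P_i=u_i$. Otherwise let $s=r-2\geq2$, and in the polynomial ring $A'=\K[p_1,\ldots,p_s,q_1,\ldots,q_s]$ put
\[
P_1=\prod_ip_i,\qquad P_2=\prod_jq_j,\qquad P_3=\prod_{i\neq j}(p_i+q_j).
\]
Since $(P_1,P_2)=\bigcap_{i,j}(p_i,q_j)$, the ideal $\mathfrak b:=(P_1,P_2):P_3$ equals $\bigcap_i(p_i,q_i)$. This is a tensor product of $s$ ideals of projective dimension one, so $\pd A'/\mathfrak b=s+1>2$. The exact sequence
\[
0\to A'/\mathfrak b\xrightarrow{\ P_3\ }A'/(P_1,P_2)\to A'/(P_1,P_2,P_3)\to0
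\]
shows that the last module has projective dimension $s+2=r$ and depth $s-2$. Now reduce modulo $s-2$ general linear forms. This leaves $r$ variables and preserves the projective dimension, and the linear factors remain pairwise non-proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The upper bounds follow from Proposition~\ref{prop:upper} and from reflexivity. For the lower bounds, write $S=A[x,y]$, where $A=\K[u_1,\ldots,u_r]$ and $r=\ell-2$. We apply Proposition~\ref{prop:realize} with $H=\ker x$, $L=\ker y$, and $\kk=a\delta_H+b\delta_L$. The ideal $J=(u_1,x^a)\cap(u_2,y^b)$ has projective dimension two. This settles the cases $b=1$ and $\ell=4$.

Suppose that $b\geq2$ and $r\geq3$. Take $P_1,P_2,P_3$ from Lemma~\ref{lem:three}, and let $\tau_1,\tau_2,\tau_3$ be distinct nonzero scalars. Let $z$ run over the linear factors of $g:=P_1P_2P_3$. Put $w_z:=x+\tau_iy$ if $z$ divides $P_i$, and let $g':=\prod_z(z+w_z)$. The forms $z$ and $z+w_z$ are pairwise non-proportional, both modulo $x$ and modulo $y$. So Proposition~\ref{prop:realize} applies to
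\[
J:=\bigcap_z(z,x^a)\cap\bigcap_z(z+w_z,y^b)=(g,x^a)\cap(g',y^b).
\]
Let $R:=S/(x^a,y^b)$ and $U:=R/(g,g')$. In the exact sequence
\[
0\to S/J\to S/(g,x^a)\oplus S/(g',y^b)\to U\to0,
\]
the middle term has projective dimension two. To prove that $\pd_SJ=\ell-2$, it therefore suffices to show that $U$ has depth zero. Since $U$ is finite over $A$, this means that $\Tor_r^A(U,\K)\neq0$.

Let $I:=(gR:g')$, so that the sequence
\[
0\to I\to R\xrightarrow{\ g'\ }R/gR\to U\to0
\]
is exact. The module $R$ is free over $A$, and $\pd_AR/gR=1$. As $r\geq3$, we get $\Tor_r^A(U,\K)\cong\Tor_{r-2}^A(I,\K)$.

We have $gR=\bigcap_zzR$. The only associated prime of the ring $R/zR$ is its nilradical $(x,y)$, so $z'+w_{z'}$ is a nonzerodivisor on it for $z'\neq z$. Hence
\[
I=\{f\in R\mid w_zf\in zR\text{ for all }z\}.
\]
This ideal is homogeneous for the degree in $x$ and $y$, so each of its components for that grading is an $A$-module direct summand. An element of $R$ of degree $a+b-3$ has the form $f=p\,x^{a-2}y^{b-1}+q\,x^{a-1}y^{b-2}$ with $p,q\in A$, and
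\[
(x+\tau_iy)f=(p+\tau_iq)\,x^{a-1}y^{b-1}.
\]
So the component of $I$ of this degree is isomorphic to
\[
I':=\{(p,q)\in A^2\mid p+\tau_iq\in P_iA\text{ for }i=1,2,3\}.
\]
The three expressions $p+\tau_iq$ satisfy a single linear relation, all of whose coefficients are nonzero. Thus $I'$ is isomorphic to the module of syzygies of $P_1,P_2,P_3$, and
\[
\Tor_{r-2}^A(I',\K)\cong\Tor_r^A(A/(P_1,P_2,P_3),\K)\neq0.\qedhere
\]
\end{proof}

\begin{rem}
The same ideals show that the projective dimension is unbounded for any $(\B,\kk)$ in which two values of $\kk$ are at least two. One adjoins $u_1,\ldots,u_r$ as new variables and chooses the $\tau_i$ so that $\ker(x+\tau_iy)\notin\B$. We have not determined the optimal bound when three or more multiplicities change and at most one of them changes by more than one.
\end{rem}

Our last example shows that Theorem~\ref{thm:interval} is also special to one hyperplane. With two, there need not even be an increasing path of free multiplicities.

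\begin{example}
Consider the multiarrangements in $\K^3$ defined by
\[
x^ay^b(x-y)^2z^2(z-x)(z-y).
\]
For $(a,b)=(0,0)$ this is a product of multiarrangements of ranks one and two, and it is free with exponents $(2,2,2)$. For $(a,b)=(2,2)$ it is free by Lemma~\ref{lem:lift} with $\partial_v=\partial_z$, because
\[
x^2\in(z^2,z-x),\qquad y^2\in(z^2,z-y),\qquad x-y\in(z-x,z-y).
\]
Now take $(a,b)=(1,0)$ and $H=\ker x$. The Euler multiplicities are $2,2,1$, so $e_1=7-5=2$. In case $(\Omega)$ with $n=0$, alternative (ii) of Proposition~\ref{prop:minimal} would require $1$ to be an exponent at $(0,0)$. So the multiarrangement is not free at $(1,0)$, and by symmetry it is not free at $(0,1)$.
\end{example}

\end{document}
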